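\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{The sharp $C^0$-estimate for the Hessian-cscK equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much integrability of the density $e^F$ is needed for a $C^0$-estimate for the $k$-Hessian-cscK equations on a compact K\"ahler $n$-fold, when $k<n$. A bound on $\int e^{nF/k}(1+|F|)^p$ suffices if and only if $p\ge -1$, and for $p=0$ the estimate is linear, which is optimal. The entropy $\int Fe^F$ suffices when the average twisted scalar curvature is non-positive, and it fails for every positive value of this average. The main tool is an endpoint estimate for the sublevel sets of admissible functions.
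\end{abstract}

\maketitle

\section{Introduction}

A central fact about constant scalar curvature K\"ahler (cscK) metrics is the theorem of Chen and Cheng \cite{CC} that they are controlled by their entropy. Guo, Smith and Tong \cite{GST} introduced a version of the cscK equation in which the Monge-Amp\`ere operator is replaced by the complex $k$-Hessian operator. Its K-energy again has the entropy $\int Fe^F$ as leading term, but their $C^0$-estimate requires a bound on the much larger quantity $\int e^{nF/k}|F|$. Guo and Phong \cite{GP} lowered this to $\int e^{nF/k}|F|^p$ for any $p>0$, for a general class of operators and uniformly for degenerating background metrics. To our knowledge this is the best previous result. In this paper we find the exact threshold for the $k$-Hessian operator with a non-degenerate background, and we decide when the entropy itself is enough.

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, and fix $1\le k<n$. We write $dV=\omega^n/\int_X\omega^n$, $|E|=\int_EdV$ and $\omega_\varphi=\omega+\ddbar\varphi$. For real $(1,1)$-forms $A,\chi$ we put
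\[
S_j(A)=\frac{A^j\wedge\omega^{n-j}}{\omega^n},\qquad T_A(\chi)=\frac{\chi\wedge A^{k-1}\wedge\omega^{n-k}}{\omega^n}.
\]
Thus $T_A(A)=S_k(A)$ and $T_A(\omega)=S_{k-1}(A)$. We write $A\in\Gamma_l$ if $S_1(A),\dots,S_l(A)>0$, and call a smooth function $\varphi$ {\em admissible} if $\omega_\varphi\in\Gamma_k$. Given a smooth real $(1,1)$-form $\alpha$, the system of \cite{GST} is
\begin{equation}\label{eq:system}
\left\{\begin{aligned}
&S_k(\omega_\varphi)=e^F,\quad \varphi\text{ admissible},\quad \sup_X\varphi=0,\\
&\Delta_GF=-\overline\alpha+\tr_G\alpha,
\end{aligned}\right.
\end{equation}
where $\tr_G\chi=ke^{-F}T_{\omega_\varphi}(\chi)$ and $\Delta_Gu=\tr_G\ddbar u$. The constant $\overline\alpha$ equals $\int_X(\tr_G\alpha)e^FdV$, which is $k[\alpha][\omega]^{n-1}/[\omega]^n$ if $\alpha$ is closed. The untwisted equation is the case $\alpha=\ric(\omega)$. We fix $B\ge1$ with $-B\omega\le\alpha\le B\omega$, so that $|\overline\alpha|\le kB$.

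Our main result, Theorem \ref{thm:main}, gives
\[
\|F\|_\infty+\|\varphi\|_\infty\le C\int_Xe^{\frac nkF}dV.
\]
More generally, it gives a $C^0$-estimate from a bound on $\int_X e^{nF/k}\rho(F_+)dV$, for non-increasing weights $\rho(s)\ge(1+s)^{-3/2}$ with $\int_0^\infty\rho=\infty$. When $\overline\alpha\le0$ the entropy alone suffices (Theorem \ref{thm:entropy}). For $\alpha=\ric(\omega)$ this is the case $c_1(X)\cdot[\omega]^{n-1}\le0$. Examples on $\mathbb P^n$ (Theorem \ref{thm:example}) show that the linear growth, the condition $\int_0^\infty\rho=\infty$ and the condition $\overline\alpha\le 0$ are all sharp. In particular, the literal analogue of the Chen-Cheng estimate is false for every $k<n$.

We do not prove estimates of higher order. By \cite{JLZ} and Schauder theory they would follow from a H\"older bound for $F$, which we leave open for $1<k<n$.

We will use the following standard facts. Constants $C,c>0$ depend only on $(X,\omega)$ and $k$ unless we say otherwise.

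\begin{lemma}\label{lem:basics}
\begin{enumerate}
\item $\Gamma_l$ is an open convex cone containing the positive forms. If $A\in\Gamma_l$, then $A^{j-1}\wedge\omega^{n-j}$ is strictly positive for $1\le j\le l$ \cite{Ga,Bl}.
\item (G\aa rding's inequality \cite{Ga}) If $A,\chi\in\Gamma_k$, then $T_A(\chi)\ge S_k(\chi)^{\frac1k}S_k(A)^{1-\frac1k}$.
\item (Yau \cite{Y} for $l=n$, Dinew-Ko\l odziej \cite{DK17} for $l<n$) If $h>0$ is smooth and $\int_Xh\,dV=1$, there is a smooth $v$ with $\omega_v\in\Gamma_l$ and $S_l(\omega_v)=h$.
\item (Green's formula) If $v$ is admissible and $\sup_Xv=0$, then $\int_X|v|\,dV\le C$.
\end{enumerate}
\end{lemma}

\section{Sublevel sets of admissible functions}

This section concerns the $k$-Hessian operator alone.

\begin{theorem}\label{thm:level}
Let $v$ be admissible with $\sup_Xv=0$. Then for all $t\ge0$ and $s>0$,
\begin{equation}\label{eq:level}
s^k\,|\{v<-t-s\}|^{1-\frac kn}\le C\int_{\{v<-t\}}S_k(\omega_v)\,dV.
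\end{equation}
In particular, $|\{v<-s\}|\le Cs^{-\frac{nk}{n-k}}$.
\end{theorem}

For $s\le1$ and any exponent larger than $1-\frac kn$, such an inequality follows from the volume-capacity estimate of Dinew and Ko\l odziej \cite{DK14}. Pang, Sun, Wang and Zhou \cite{PSWZ} recently proved B\l ocki's conjecture \cite{Bl} that $k$-subharmonic functions lie in $L^p_{\rm loc}$ for $p<\frac{nk}{n-k}$. The last assertion of Theorem \ref{thm:level} is the weak-type endpoint of that range on compact K\"ahler manifolds. We will need both the exact exponent and large $s$.

Comparison with an auxiliary Monge-Amp\`ere equation is an idea of \cite{DK14,CC,GPT}. A single comparison loses a logarithm. We remove the loss by making one comparison for each of the forms $\omega_v+2^j\omega$.

\subsection{Three lemmas}
The first lemma refines the lower bound for $\det G^{i\bar j}$ in \cite{GST}.

\begin{lemma}\label{lem:pointwise}
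Let $A\in\Gamma_k$, $N>0$ and $A_N=A+N\omega$. Then
\begin{equation}\label{eq:shift}
NS_{k-1}(A_N)\le S_k(A_N)\le S_k(A)+kNS_{k-1}(A_N).
\end{equation}
Moreover, there is $c_0=c_0(n,k)>0$ such that for every $K>0$ and every positive form $\chi$,
\begin{equation}\label{eq:amgm}
S_n(\chi)\ge K^nN^{n-k}S_k(A_N)\quad\Longrightarrow\quad T_{A_N}(\chi)\ge c_0KN\,S_{k-1}(A_N).
\end{equation}
\end{lemma}

\begin{proof}
The first inequality in \eqref{eq:shift} says that $T_{A_N}(A)\ge0$. The second holds because $\frac d{dN}S_k(A_N)=kS_{k-1}(A_N)$ is non-decreasing in $N$.

Abbreviate $S_j=S_j(A_N)$. In a unitary frame diagonalizing $A_N$ we have $T_{A_N}(\chi)=\sum T_i\chi_{i\bar i}$, where we may assume $0<T_1\le\dots\le T_n$. Note that $\sum T_i=S_{k-1}$. G\aa rding's inequality for the form $\mathrm{diag}(1/T_i)$ gives
\[
T_1\cdots T_k\ge cS_k^{k-1}.
\]
For small $\delta=\delta(n,k)>0$, the diagonal form with $k$ entries $1$ followed by $n-k$ entries $-\delta$ lies in $\Gamma_k$. Hence $T_1+\dots+T_k\ge\delta(T_{k+1}+\dots+T_n)$, and so $T_k\ge cS_{k-1}$, an inequality of Lin and Trudinger \cite{LT}. Therefore $\prod T_i\ge cS_k^{k-1}S_{k-1}^{n-k}$. The arithmetic-geometric mean inequality and \eqref{eq:shift} now give
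\[
T_{A_N}(\chi)^n\ge S_n(\chi)\prod T_i\ge cK^nN^{n-k}S_k^kS_{k-1}^{n-k}\ge cK^n(NS_{k-1})^n.\qedhere
\]
\end{proof}

The second lemma is the usual comparison principle.

\begin{lemma}\label{lem:stokes}
If $u$ is smooth and $\Theta$ is a smooth closed positive $(n-1,n-1)$-form, then $\int_{\{u\le0\}}\ddbar u\wedge\Theta\ge0$. Consequently, if $\omega_v\in\Gamma_l$ and $s\in\mathbb R$, then $\int_{\{v\le s\}}S_j(\omega_v)dV$ is non-decreasing in $j$ for $0\le j\le l$. For admissible $v$,
\begin{equation}\label{eq:plusone}
\int_{\{v\le s\}}S_k(\omega_v+\omega)\,dV\le2^k\int_{\{v\le s\}}S_k(\omega_v)\,dV.
\end{equation}
\end{lemma}

\begin{proof}
For smooth non-increasing $\theta$,
\[
\int_X\theta(u)\ddbar u\wedge\Theta=-\int_X\theta'(u)\sqrt{-1}\partial u\wedge\bar\partial u\wedge\Theta\ge0.
\]
Let $\theta$ decrease to the indicator function of $(-\infty,0]$. For the monotonicity, take $u=v-s$ and $\Theta=\omega_v^{j-1}\wedge\omega^{n-j}$. The binomial expansion then gives \eqref{eq:plusone}.
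\end{proof}

The third lemma provides the auxiliary functions. Its main point is the factor $(a/N)^n$, which makes the estimate scale invariant.

\begin{lemma}\label{lem:barrier}
There is $\eps_0>0$ with the following property. Let $0<a\le\eps_0N$, let $\Omega\subset X$ be compact, and let $g\ge0$ be continuous with $\int_\Omega g\,dV<a^n$. Then there is a smooth $\psi\le0$ such that $N\omega+\ddbar\psi>0$ on $X$, $S_n(N\omega+\ddbar\psi)\ge g$ on $\Omega$, and
\begin{equation}\label{eq:barrier}
|\{\psi<-Ca\tau\}|\le C(a/N)^ne^{-\tau}\qquad\text{for all }\tau\ge1.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may assume $N=1$. Write $a=r^2$. Choose a smooth $\tilde g\ge0$ with $\tilde g\ge g$ on $\Omega$ and $\int_X\tilde g\,dV\le r^{2n}<1$. Solve
\[
S_n(\omega_\psi)=1+\tilde g-\int_X\tilde g\,dV,\qquad\omega_\psi>0,
\]
and normalize $\psi$ for the moment so that $0$ is a median of $\psi$.

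By Lemma \ref{lem:stokes}, for every $s$,
\[
\frac1n\int_{\{\psi\le s\}}\Delta_\omega\psi\,dV=\int_{\{\psi\le s\}}(S_1(\omega_\psi)-1)\,dV\le\int_{\{\psi\le s\}}(S_n(\omega_\psi)-1)\,dV\le r^{2n}.
\]
Integrating in $s$ over $[-\tau,\tau]$ and then by parts, we get $\int_{\{|\psi|<\tau\}}|\nabla\psi|^2dV\le C\tau r^{2n}$. Each of the functions $\min(\psi_\pm,\tau)$ vanishes on at least half of $X$. Since $n\ge2$, the Sobolev-Poincar\'e inequality with exponent $\frac{2n}{n-1}$ applies to them, and it gives
\begin{equation}\label{eq:weak}
|\{|\psi|>\tau\}|\le C(r^{2n}/\tau)^{\frac n{n-1}}\qquad\text{for all }\tau>0.
\end{equation}
Integrating \eqref{eq:weak} over $\tau\ge r^2$ shows that $\int_{B_r(x)}|\psi|\,dV\le Cr^{2n+2}$ for every $x$. As $\Delta_\omega\psi\ge-n$, the mean value inequality yields $\sup_X\psi\le Cr^2$.

Let $E=\{\psi<-r^2\}$. This set is open, and $|E|\le Cr^{2n}$ by \eqref{eq:weak}. So if $\eps_0$ is small, every $x\in E$ is the center of a ball of radius at most $Cr$ in which $E$ has density exactly $\frac12$. By Vitali's lemma there are disjoint such balls $B_i$ for which the balls $5B_i$ cover $E$. They satisfy $\sum|B_i|\le2|E|$.

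Take holomorphic coordinates centered at the center of $B_i$, in which $\omega$ is uniformly equivalent to the Euclidean metric. On a large fixed multiple of $B_i$, the function $(\psi+C|z|^2)/r^2$ is plurisubharmonic and bounded above by a uniform constant. It is at least $-1$ at some point of $B_i$. H\"ormander's lemma \cite[Proposition 4.4.5]{H} states that $\int_{\{|z|<1/2\}}e^{-u}\le C(n)$ if $u<1$ is plurisubharmonic in the unit ball and $u(0)=0$. After recentering at that point and rescaling, it gives $\int_{5B_i}e^{-c\psi/r^2}dV\le C|B_i|$. Summing over $i$,
\[
\int_Ee^{-c\psi/r^2}dV\le Cr^{2n}.
\]
Since $\sup_X\psi\le Cr^2$, the function $\psi-\sup_X\psi$ satisfies \eqref{eq:barrier}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:level}}
It suffices to prove \eqref{eq:level} with closed sublevel sets on both sides, since we can then apply it to $(t+\eps,s-\eps)$ and let $\eps\to0$. Put
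\[
m=\int_{\{v\le-t\}}S_k(\omega_v)\,dV.
\]
By Lemma \ref{lem:stokes}, $|\{v\le-t\}|\le m$, so we may assume $m>0$. We first treat the case $m\le m_0$, where $m_0$ is a small constant. Set
\[
N_j=2^j,\qquad A_j=\omega_v+N_j\omega,\qquad K=k2^{2k+1}/c_0,\qquad a_j=K\big(2^{k+1}N_j^{n-k}m\big)^{1/n}.
\]
We choose $m_0$ so that $a_j\le\eps_0N_j$ for all $j\ge0$.

We will construct functions $\psi_j\le0$ with $N_j\omega+\ddbar\psi_j>0$, satisfying \eqref{eq:barrier} with $(a,N)=(a_j,N_j)$, such that
\begin{equation}\label{eq:induction}
\int_{\Omega_j}S_k(A_j)\,dV\le2^km,\qquad\text{where}\quad\Omega_j=\{v+t\le\Psi_j\},\quad\Psi_j=\sum_{i<j}\psi_i.
\end{equation}
For $j=0$ this is \eqref{eq:plusone}. Assume it for $j$, and let $\psi_j$ be given by Lemma \ref{lem:barrier} with $\Omega=\Omega_j$ and $g=K^nN_j^{n-k}S_k(A_j)$. Then $\Omega_{j+1}\subset\Omega_j$. Also $N_j\omega+\ddbar\Psi_j>0$, because $\sum_{i<j}N_i<N_j$. Using in turn \eqref{eq:amgm}, Lemma \ref{lem:stokes} with $u=v+t-\Psi_{j+1}$, and \eqref{eq:shift}, we obtain
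\begin{align*}
c_0K\int_{\Omega_{j+1}}N_jS_{k-1}(A_j)\,dV&\le\int_{\Omega_{j+1}}T_{A_j}(2N_j\omega+\ddbar\Psi_{j+1})\,dV\\
&\le\int_{\Omega_{j+1}}T_{A_j}(2N_j\omega+\ddbar v)\,dV\\
&\le2\int_{\Omega_{j}}S_k(A_j)\,dV\le2^{k+1}m.
\end{align*}
The binomial expansion gives $S_{k-1}(A_{j+1})\le2^{k-1}S_{k-1}(A_j)$. So by \eqref{eq:shift},
\[
S_k(A_{j+1})\le S_k(\omega_v)+k2^kN_jS_{k-1}(A_j).
\]
By the choice of $K$, the integral of the right side over $\Omega_{j+1}$ is at most $2m$. This proves \eqref{eq:induction} for $j+1$.

Fix $J\ge0$. Since $S_k(A_J)\ge N_J^k$, we have $|\Omega_J|\le Cm2^{-kJ}$. For $j<J$, apply \eqref{eq:barrier} to $\psi_j$ with $\tau=(k+1)(J-j)$. The exceptional sets have total volume at most
\[
C\sum_{j<J}m2^{-kj}e^{-(k+1)(J-j)}\le Cm2^{-kJ}.
\]
Outside these sets,
\[
-\Psi_J\le C\sum_{j<J}(J-j)a_j=Ca_J\sum_{j<J}(J-j)2^{-(1-\frac kn)(J-j)}\le C_1a_J,
\]
where we used $k<n$. Hence $|\{v\le-t-C_1a_J\}|\le Cm2^{-kJ}$.

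If $s\ge C_1a_0$, choose $J$ with $C_1a_J\le s<C_1a_{J+1}$. Then
\[
s^k|\{v\le-t-s\}|^{1-\frac kn}\le C(2^{(n-k)J}m)^{\frac kn}(m2^{-kJ})^{1-\frac kn}=Cm.
\]
If $s<C_1a_0=Cm^{1/n}$, the same bound follows from $|\{v\le-t\}|\le m$.

It remains to treat $m>m_0$. For $0<\eps<1$ the function $\eps v$ is admissible, and $\omega_{\eps v}=\eps\omega_v+(1-\eps)\omega$. Each $S_j(\omega_v)$ with $j\le k$ is positive and has integral $1$. So Lemma \ref{lem:basics}(4) gives
\[
\int_{\{\eps v\le-1\}}S_k(\omega_{\eps v})\,dV\le|\{v\le-1/\eps\}|+k\eps\le C\eps.
\]
Fix $\eps$ with $C\eps\le m_0$. The first case, applied to $\eps v$ with $t=1$, shows that $s^k|\{v\le-s\}|^{1-k/n}\le C$ for all $s>0$. This implies \eqref{eq:level} when $m>m_0$. \qed

\section{$C^0$-estimate}

In this section constants may also depend on $B$.

\begin{theorem}\label{thm:main}
Let $(\varphi,F)$ be a smooth solution of \eqref{eq:system}.
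\begin{enumerate}
\item We have $\displaystyle\|F\|_\infty+\|\varphi\|_\infty\le C\int_Xe^{\frac nkF}dV$.
\item Let $\rho$ be a non-increasing function on $[0,\infty)$ with $\rho(s)\ge(1+s)^{-3/2}$ and $\int_0^\infty\rho(s)\,ds=\infty$. If $\int_Xe^{\frac nkF}\rho(F_+)\,dV\le M$, then $\|F\|_\infty+\|\varphi\|_\infty$ is bounded in terms of $X,\omega,k,B,\rho$ and $M$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:entropy}
Let $(\varphi,F)$ be a smooth solution of \eqref{eq:system} with $\overline\alpha\le0$, and let $\Phi\ge0$ be a non-decreasing unbounded function on $[0,\infty)$. If $\int_Xe^F\Phi(F_+)\,dV\le M$, then $\|F\|_\infty+\|\varphi\|_\infty$ is bounded in terms of $X,\omega,k,B,\Phi$ and $M$. In particular, an upper bound for the entropy $\int_XFe^FdV$ suffices.
\end{theorem}

The assumption $k<n$ is essential in Theorem \ref{thm:main}. For $k=n$ the integral in (1) always equals $1$, while the automorphisms of $\mathbb P^n$ produce unbounded families of cscK potentials.

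\subsection{Proof of Theorem \ref{thm:main}}
We first reduce the system to a scalar inequality. The test functions are modeled on those of \cite{CC,GST}, but our auxiliary equation is a $k$-Hessian equation. For $\ell\ge1$ put
\[
Z_\ell=\{F\ge\ell\}\cup\{\varphi\le-\ell\}.
\]
Since $\int_Xe^FdV=1$, Theorem \ref{thm:level} gives $|Z_\ell|\le C\ell^{-\frac{nk}{n-k}}$.

\begin{lemma}\label{lem:reduction}
Let $\Lambda=(2B+2)^k$, and suppose that $\int_{Z_\ell}e^FdV<1/\Lambda$. Then there is an admissible $v$ with $\sup_Xv=0$ such that
\[
S_k(\omega_v)\le\Lambda e^F,\qquad F\le(B+2)\ell-v,\qquad\|F\|_\infty+\|\varphi\|_\infty\le C(\ell+\|v\|_\infty).
\]
\end{lemma}

\begin{proof}
Choose a smooth function $0<\eta\le1$ with $\eta=1$ on $Z_\ell$ and $\int_X\eta e^FdV=1/\Lambda$. Solve $S_k(\omega_v)=\Lambda\eta e^F$ with $\sup_Xv=0$. On $Z_\ell$, G\aa rding's inequality gives $\tr_G\omega_v\ge k(2B+2)$. Since $\Delta_G\varphi=k-\tr_G\omega$ and $\Delta_GF\ge-kB-B\tr_G\omega$, we have on $Z_\ell$
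\[
\Delta_G\big(F-(B+1)\varphi+v\big)\ge k>0,\qquad\Delta_G(v-\varphi)>0.
\]
Both functions therefore attain their maxima outside $Z_\ell$. It follows that $F\le(B+2)\ell-v$ and $-\varphi\le\ell-v$ on $X$.

The lower bound for $F$ is obtained as in \cite{GST}. At a minimum point of $F+(B+1)\varphi$,
\[
0\le k(2B+1)-\tr_G\omega\le k(2B+1)-ke^{-F/k}.
\]
Hence $F\ge-C-(B+1)\|\varphi\|_\infty$ on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove (2), and we track the constants in the case $\rho\equiv1$ to obtain (1). We may assume $M\ge1$. In (1) we take $M=\int_Xe^{nF/k}dV$, which is at least $1$ by Jensen's inequality. The constants $C$ and $\eps$ below do not depend on $M$ or $\rho$. Write $\kappa=k/n$ and $\delta=1-\kappa$.

The hypothesis bounds $e^F$ in $L^p$ for $1<p<n/k$. So Lemma \ref{lem:reduction} applies with some $\ell=\ell(M)$. When $\rho\equiv1$, H\"older's inequality gives $\int_{Z_\ell}e^FdV\le CM^{k/n}\ell^{-k}$, and we can take $\ell=CM^{1/n}$. Put $b=(B+2)\ell$. It remains to bound $\|v\|_\infty$.

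\medskip
\noindent{\em Step 1: three inequalities.}
Let $f^*$ be the decreasing rearrangement of $e^F$ on $(0,1)$, so that $f^*(\tau)\le1/\tau$. For $j\ge0$ and $i\ge1$ define
\[
t_j=\min\{t\ge0:|\{v<-t\}|\le e^{-j}\},\qquad d_j=t_{j+1}-t_j,\qquad x_i=e^{-i}f^*(e^{-i})^{1/\kappa}.
\]
Then $t_0=0$, and $t_j$ increases to $\|v\|_\infty$. We claim that
\begin{align}
d_j^n&\le C\sum_{i>j}e^{-\delta(i-j)}x_i,\label{eq:a}\\
x_i&\le\exp\Big(\frac{b+t_i}{\kappa}-i\Big),\label{eq:b}\\
\sum_{i\ge1}x_i\,\rho(i+1)&\le2M.\label{eq:c}
\end{align}
For $0<s<d_j$ we have $|\{v<-t_j-s\}|>e^{-j-1}$. So Theorem \ref{thm:level} and $S_k(\omega_v)\le\Lambda e^F$ give
\[
d_j^k\le Ce^{\delta j}\int_0^{e^{-j}}f^*(\tau)\,d\tau\le C\sum_{i>j}e^{-\delta(i-j)}x_i^\kappa,
\]
and \eqref{eq:a} follows by H\"older's inequality. From $F\le b-v$ we get $f^*(e^{-i})\le e^{b+t_i}$, which is \eqref{eq:b}. On the interval $(e^{-i-1},e^{-i})$ we have $f^*(e^{-i})\le f^*\le e^{i+1}$. Integrating $(f^*)^{1/\kappa}\rho(\log_+f^*)$ over these intervals gives \eqref{eq:c}.

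By \eqref{eq:c}, $x_i\le2M(i+2)^{3/2}$. Hence there is an integer $J_0=J_0(M)$ such that
\begin{equation}\label{eq:J0}
b\le\kappa J_0/8,\qquad x_i\le i^{7/4}\quad\text{for }i\ge J_0.
\end{equation}
We also take $J_0$ larger than a constant independent of $M$, as needed below. When $\rho\equiv1$ we have $x_i\le2M$, so we can arrange $J_0\le CM$.

\medskip
\noindent{\em Step 2: there is a controlled $J\ge J_0$ with $t_J\le\kappa J/4$.}
Write $\Sigma_I=\sum_{i\le I}x_i$. For $J\ge J_0$, \eqref{eq:a} and \eqref{eq:J0} give
\[
\sum_{j<J}d_j^n\le C\Sigma_{2J}+C\sum_{i>2J}e^{-\delta i/2}i^{7/4}\le C(\Sigma_{2J}+1).
\]
Thus $t_J\le CJ^{1-1/n}(\Sigma_{2J}+1)^{1/n}$. So it suffices to find $J\ge J_0$ with $\Sigma_{2J}\le\eps J$, for a small constant $\eps$.

Suppose that no $J\in[J_0,J_1]$ has this property. Then $\Sigma_I\ge\eps I/3$ for $2J_0\le I\le2J_1$. Since $\rho$ is non-increasing, summation by parts in \eqref{eq:c} gives
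\[
2M\ge\frac\eps3\sum_{I=2J_0}^{2J_1}\rho(I+1).
\]
As $\int_0^\infty\rho=\infty$, this bounds $J_1$ in terms of $\rho$ and $M$. When $\rho\equiv1$, it shows that we can find $J\le CM$.

\medskip
\noindent{\em Step 3: iteration.}
By \eqref{eq:a}, \eqref{eq:J0} and $n\ge2$, we have $d_j\le Cj^{7/8}$ for $j\ge J_0$. Suppose that $j\ge J_0$ and $t_j\le\kappa j/4$. For $j<i\le j+j^{1/16}$ we then have
\[
t_i\le\kappa j/4+Cj^{15/16}\le3\kappa j/8,
\]
so $x_i\le e^{-j/2}$ by \eqref{eq:b} and \eqref{eq:J0}. Using \eqref{eq:J0} for the remaining $i$, we obtain from \eqref{eq:a}
\[
d_j^n\le Ce^{-j/2}+Cj^{7/4}e^{-\delta j^{1/16}}.
\]
Since $J_0$ is large, this gives $d_j\le j^{-2}\le\kappa/4$, and in particular $t_{j+1}\le\kappa(j+1)/4$. By induction, $d_j\le j^{-2}$ for all $j\ge J$. Therefore $\|v\|_\infty\le t_J+2\le J+2$, and Lemma \ref{lem:reduction} gives both parts of the theorem.
\end{proof}

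\subsection{Proof of Theorem \ref{thm:entropy}}
By Theorem \ref{thm:main} it is enough to bound $\int_Xe^{nF/k}dV$. For every measurable set $E$ and every large $L$,
\begin{equation}\label{eq:ui}
\int_Ee^FdV\le e^L|E|+M/\Phi(L).
\end{equation}
So we can fix $\ell=\ell(\Phi,M)$ with $\int_{Z_\ell}e^FdV<2^{-k}$. Choose a smooth $0<\eta\le1$ with $\eta=1$ on $Z_\ell$ and $\int_X\eta e^FdV=2^{-k}$. Solve $S_k(\omega_{2v})=2^k\eta e^F$, with $2v$ admissible and $\sup_Xv=0$. Then
\[
A:=\tfrac12\omega+\ddbar v\in\Gamma_k,\qquad S_k(A)=\eta e^F,\qquad\omega_v=A+\tfrac12\omega.
\]
On $Z_\ell$, G\aa rding's inequality gives $\tr_GA\ge k$, and hence $\Delta_G(v-\varphi)\ge\frac12\tr_G\omega$. Since $\overline\alpha\le0$, we have $\Delta_GF\ge-B\tr_G\omega$. So $F+3B(v-\varphi)$ cannot attain its maximum in $Z_\ell$, and
\begin{equation}\label{eq:Fphiv}
F\le(3B+1)\ell+3B(\varphi-v)\qquad\text{on }X.
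\end{equation}

To estimate $\varphi-v$ we linearize at $\omega_v$ instead of $\omega_\varphi$. Both $S_k(\omega_\varphi)$ and $S_k(\omega_v)$ are at least $S_k(A)$, so G\aa rding's inequality gives $T_{\omega_v}(\omega_\varphi)\ge S_k(A)$. By \eqref{eq:shift} with $N=\frac12$,
\begin{equation}\label{eq:lin}
T_{\omega_v}\big(\ddbar(\varphi-v)\big)\ge S_k(A)-S_k(\omega_v)\ge-\tfrac k2S_{k-1}(\omega_v).
\end{equation}

Let $\Omega=\{v\le-s\}$. Since $\omega_v=\frac12(\omega_{2v}+\omega)$, inequality \eqref{eq:plusone} applied to $2v$ gives
\[
\int_\Omega S_k(\omega_v)\,dV\le\int_\Omega S_k(\omega_{2v})\,dV\le2^k\int_\Omega e^FdV.
\]
As $|\Omega|\le C/s$, the right side tends to $0$ uniformly as $s\to\infty$, by \eqref{eq:ui}.

Put $K=(k+2)/c_0$ and $g=K^n2^{k-n}S_k(\omega_v)$. Given $0<a\le\eps_0/2$, we can thus choose $s=s(a,\Phi,M)$ with $\int_\Omega g\,dV<a^n$. Let $\psi$ be given by Lemma \ref{lem:barrier} with $N=\frac12$. By \eqref{eq:amgm} and \eqref{eq:lin}, on $\Omega$ we have
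\[
T_{\omega_v}\big(\ddbar(\varphi-v+\psi)\big)\ge\tfrac12(c_0K-1-k)S_{k-1}(\omega_v)>0.
\]
The maximum of $\varphi-v+\psi$ is therefore attained outside $\Omega$, so $\varphi-v+\psi\le s$ on $X$. With \eqref{eq:Fphiv} this gives
\[
F\le(3B+1)\ell+3Bs-3B\psi.
\]
The constant in \eqref{eq:barrier} does not depend on $a$. So if we fix $a$ small enough, then $\int_Xe^{-3Bn\psi/k}dV\le C$. This bounds $\int_Xe^{nF/k}dV$.

For the last assertion of the theorem, take $\Phi(s)=s$ and note that $F_-e^F\le1$. \qed

\section{Blow-up examples}

In this section constants may depend on the example, but not on the index $j$.

\begin{theorem}\label{thm:example}
Let $1\le k<n$ and $a>0$. On $\mathbb P^n$ there are a K\"ahler metric $\omega$, closed forms $\alpha_j\to\ric(\omega)$ in $C^\infty$, and smooth solutions $(\varphi_j,F_j)$ of \eqref{eq:system} with $\alpha=\alpha_j$ and $\overline\alpha=a$, such that $\|\varphi_j\|_\infty\to\infty$ and
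\begin{equation}\label{eq:profile}
C^{-1}(d^2+e^{-j})^{-k}\le e^{F_j}\le C(d^2+e^{-j})^{-k},
\end{equation}
where $d$ is the distance to a fixed point. There are also such solutions of the untwisted equations, with background metrics $\omega_j\to\omega$ in $C^\infty$ and $\alpha_j=\ric(\omega_j)$.
\end{theorem}

By \eqref{eq:profile}, $e^{F_j}\le Cd^{-2k}$. So the entropy, the $L^p$ norms of $e^{F_j}$ for $p<n/k$, and even the weak $L^{n/k}$ norm stay bounded. Hence Theorem \ref{thm:entropy} fails for every positive value of $\overline\alpha$.

Next, $\sup F_j$ and $\int e^{nF_j/k}dV$ are both comparable to $j$. So the linear growth in Theorem \ref{thm:main}(1) is optimal.

Finally, for a non-increasing $\rho\ge0$, the substitution $u=-\log(d^2+e^{-j})$ gives
\[
\int_Xe^{\frac nkF_j}\rho\big((F_j)_+\big)\,dV\le C\int_{-C}^{j}\rho\big((ku-C)_+\big)\,du\le C\Big(\rho(0)+\int_0^\infty\rho\Big).
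\]
So the condition $\int_0^\infty\rho=\infty$ in Theorem \ref{thm:main}(2) is necessary. In particular, a bound on $\int e^{nF/k}(1+|F|)^pdV$ gives a $C^0$-estimate exactly when $p\ge-1$.

\subsection{Radial solutions}
We use Calabi's ansatz \cite{Ca}. On $\mathbb C^n\setminus\{0\}\subset\mathbb P^n$ let $s=\log|z|^2$ and $\beta=\ddbar|z|^2$. For a function $x(s)$, write $\omega[x]=\ddbar g(s)$, where $g'=x$. Its eigenvalues with respect to $\beta$ are $e^{-s}x'$ and, with multiplicity $n-1$, $e^{-s}x$.

The form $\omega[x]$ extends smoothly to $\mathbb P^n$, in the class of the Ricci form, if the following two conditions hold. Near $s=-\infty$, $x$ is a smooth function of $e^s$ with limit $0$. Near $s=+\infty$, $x$ is a smooth function of $e^{-s}$ with limit $n+1$. The extension is K\"ahler if in addition $x'>0$ and $e^{|s|}x'$ has positive limits at $\pm\infty$. The Fubini-Study metric corresponds to $y_*=(n+1)e^s/(1+e^s)$.

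Given a positive function $p(s)$, choose $W>0$ with $W'/W=p$, and set
\begin{equation}\label{eq:ansatz}
y=n-p-p'/p,\qquad x=(W/y^k)^{\frac1{n-k}}.
\end{equation}
Here we assume that
\begin{equation}\label{eq:conditions}
y>0,\qquad(n-k)x'/x=p-ky'/y>0.
\end{equation}
Then $\omega[x]$ is a K\"ahler metric on $\mathbb C^n\setminus\{0\}$. With respect to it, $\omega[y]$ has eigenvalues $\mu=y'/x'$ and $\nu=y/x>0$, so $S_l(\omega[y])=\frac1n\nu^{l-1}(l\mu+(n-l)\nu)$. This is positive for all $l\le k$ as soon as it is positive for $l=k$. Since
\[
\omega[y]^k\wedge\omega[x]^{n-k}=\tfrac1ne^{-ns}W'\beta^n>0,
\]
we conclude that $\omega[y]\in\Gamma_k$. Moreover $n-W''/W'=y$, so
\begin{equation}\label{eq:einstein}
\ric(\omega[x])-\ddbar F=\omega[y],\qquad\text{where}\quad e^F=S_k(\omega[y])=\frac{p\,y^k}{n\,x^{k-1}x'}.
\end{equation}
Taking $\tr_G$ gives the second equation of \eqref{eq:system}, with $\alpha=\ric(\omega[x])$ and $\overline\alpha=k$.

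We need a singular solution and a bubble.

\begin{lemma}\label{lem:singular}
There are $s_0\in\mathbb R$ and a choice of $p,W$ satisfying \eqref{eq:conditions} such that $\omega[x]$ extends to a K\"ahler metric on $\mathbb P^n$ in the class of the Ricci form, $y=y_*$ for large $s$, and
\[
p=n-k,\qquad y=k,\qquad x=ce^s\qquad\text{for }s\le s_0.
\]
\end{lemma}

\begin{proof}
Let $L$ be large, and put $s_0=-2L-1$ and $\eps=y_*(-L+1)$. Choose a smooth function $\sigma$ with $0\le\sigma'\le1$, equal to $-L$ for $s\le-L-1$ and to $s$ for $s\ge-L+1$. Choose a smooth non-increasing $\eta$, equal to $1$ for $s\le s_0$ and to $0$ for $s\ge-2L$. Define
\[
y=k\eta+(1-\eta)\,y_*(\sigma).
\]
Let $q>0$ solve $q'=1-(n-y)q$, with $q=1/(n-k)$ for $s\le s_0$. Then $p=1/q$ satisfies the first equation of \eqref{eq:ansatz}. We check that $p>ky'/y$ on three intervals.

For $s\le-L-1$ we have $y'\le0$, so there is nothing to prove. For $s\le s_0$ we also get $x'/x=1$.

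For $s\le-L+1$ we have $y\le k$, so $q\le1/(n-k)\le1$. On $[-2L,-L+1]$ we have $y\le\eps$. Hence on $[-L-1,-L+1]$,
\[
q\le\frac1{n-\eps}+e^{-(L-1)}<\frac1k
\]
if $L$ is large. On this interval $y'/y\le1$, so $p>k\ge ky'/y$.

For $s\ge-L+1$ we have $y=y_*$, and $y_*'/y_*=1/(1+e^s)$. The function $W_*=y_*^n$ also satisfies $W_*''/W_*'=n-y_*$. So $W$ is a positive multiple of $W_*+c'$ for some $c'\in\mathbb R$, and
\[
(1+e^s)p=\frac{nW_*}{W_*+c'}.
\]
This quantity exceeds $k$ at $s=-L+1$. It is non-decreasing if $c'\ge0$, and it exceeds $n$ if $c'<0$. In both cases $(1+e^s)(p-ky'/y)$ has a positive lower bound on $[-L+1,\infty)$.

Thus \eqref{eq:conditions} holds everywhere. Near $+\infty$, $x$ is a smooth function of $e^{-s}$, and $e^sx'$ has a positive limit. We scale $W$ so that $x(+\infty)=n+1$.
\end{proof}

The next lemma is a form of the phase plane analysis of radial complex Hessian equations by C.~Li \cite{Li}. We include its short proof.

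\begin{lemma}\label{lem:bubble}
The system
\[
kY'=Y(P-n+k),\qquad P'=P(n-Y-P)
\]
has a positive solution on $\mathbb R$ that tends to $(k,n-k)$ as $s\to+\infty$. Near $s=-\infty$ this solution is a smooth function of $e^s$, with $Y=e^s+O(e^{2s})$ and $P=n+O(e^s)$.
\end{lemma}

\begin{proof}
The point $(0,n)$ is a saddle with eigenvalues $1$ and $-n$. Its unstable manifold is an analytic curve transverse to $\{Y=0\}$, and the flow on this curve is analytically conjugate to $t\mapsto e^st$. Take the branch with $Y>0$, suitably translated in $s$. It stays in the open positive quadrant. On that quadrant the function
\[
\mathcal L=k(Y-k\log Y)+P-(n-k)\log P
\]
is proper and bounded below, and $\mathcal L'=-(P-n+k)^2$. The only invariant subset of $\{P=n-k\}$ in the quadrant is the point $(k,n-k)$. So the solution exists for all time and converges to this point, by LaSalle's principle.
\end{proof}

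\subsection{Proof of Theorem \ref{thm:example}}
Scaling the metric and the potential by a common positive constant leaves $F$ and the Ricci form unchanged, and divides $\overline\alpha$ by that constant. So we may assume $a=k$.

Take $p,W,x,y$ from Lemma \ref{lem:singular}, and let $\omega=\omega[x]$. Let $\zeta$ be a smooth cutoff, equal to $1$ for $s\le s_0-1$ and to $0$ for $s\ge s_0$. Set
\[
p_j(s)=p(s)+\zeta(s)\big(P(s+j)-n+k\big).
\]
Define $W_j,y_j,x_j$ from $p_j$ as in \eqref{eq:ansatz}, with $W_j=W$ for $s\ge s_0$.

For $s\ge s_0$ nothing has changed. On $[s_0-1,s_0]$ all these functions converge smoothly to $p,W,y,x$, by Lemma \ref{lem:bubble}. For $s\le s_0-1$, the equations for $(Y,P)$ give
\[
y_j=Y(s+j),\qquad x_j=c_je^s,
\]
and $c_j\to c$ by the convergence at $s_0-1$. Hence \eqref{eq:conditions} holds for large $j$, and $\omega_j=\omega[x_j]$ is a K\"ahler metric on $\mathbb P^n$ with $\omega_j\to\omega$ in $C^\infty$.

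The form $\omega[y_j]$ is smooth on $\mathbb P^n$ and cohomologous to $\omega_j$. It is positive near the origin and near the hyperplane at infinity, so it lies in $\Gamma_k$ everywhere. Write $\omega[y_j]=\omega_j+\ddbar\varphi_j$ with $\sup\varphi_j=0$. By \eqref{eq:einstein} we obtain a solution of the untwisted equations.

On $\{s\ge s_0-1\}$ the functions $F_j$ are uniformly bounded. On $\{s\le s_0-1\}$,
\[
e^{F_j}=\frac{P(s+j)}n\Big(\frac{Y(s+j)}{c_je^s}\Big)^k.
\]
Here $P$ is bounded between positive constants, and $Y(s)$ is comparable to $\min(e^s,1)$. This proves \eqref{eq:profile}. Also $\varphi_j'=y_j-x_j$ has a uniform positive lower bound on $[-j,-C]$, so $\|\varphi_j\|_\infty\to\infty$.

To keep the background fixed, regard $\omega[y_j]$ as a form relative to $\omega$. For large $j$ it still lies in $\Gamma_k$. Indeed, $\omega_j$ is a constant multiple of $\omega$ on $\{s\le s_0-1\}$ and on $\{s\ge s_0\}$, and in between we can use the smooth convergence. For the same reasons,
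\[
h_j=\log\frac{\omega[y_j]^k\wedge\omega^{n-k}}{\omega[y_j]^k\wedge\omega_j^{n-k}}\longrightarrow0\qquad\text{in }C^\infty(\mathbb P^n).
\]
By \eqref{eq:einstein}, the logarithmic density $\tilde F_j$ of $\omega[y_j]$ relative to $\omega$ satisfies
\[
\ddbar\tilde F_j=\alpha_j-\omega[y_j],\qquad\alpha_j=\ric(\omega)+\ddbar h_j.
\]
This gives solutions of \eqref{eq:system} with the fixed background $\omega$ and with $\overline\alpha=k$. Their potentials and logarithmic densities differ from the previous ones by uniformly bounded functions. \qed

\begin{remark}\rm
For $k\ge2$, the integral hypothesis in Theorem \ref{thm:entropy} cannot simply be dropped. Let $X=\mathbb P^1\times X'$ and $\omega=\omega_1+\omega_2$, where $\ric(\omega_1)=\omega_1$. For $\gamma\in\mathrm{Aut}(\mathbb P^1)$ put $e^F=\gamma^*\omega_1/\omega_1$, and let $\varphi$ be the function on $\mathbb P^1$ with $\ddbar\varphi=\frac nk(e^F-1)\omega_1$ and $\sup\varphi=0$. Then $\varphi$ is admissible, $S_k(\omega_\varphi)=e^F$, and
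\[
\Delta_GF=\tfrac kn(e^{-F}-1),\qquad\tr_G\omega_1=\tfrac kne^{-F},\qquad\tr_G\omega_2=k-1+\tfrac{n-k}ne^{-F}.
\]
So for any $b\in\mathbb R$ this unbounded family solves \eqref{eq:system} with $\alpha=(1-\frac{n-k}kb)\omega_1+b\omega_2$ and $\overline\alpha=\frac kn+(k-1)b$. Every real value of $\overline\alpha$ occurs.
\end{remark}

\end{document}
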